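\documentclass[10pt,amsmath,amssymb,aps,prx,onecolumn]{revtex4-2}
\newcommand{\qs}{q_\mathrm{s}}
\newcommand{\qi}{q_\mathrm{i}}
\newcommand{\Op}{\Omega_\mathrm{p}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Cancellation of Fabry--P\'erot gain ripples and optimal mismatch tolerance\\ in Josephson parametric amplifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum-limited parametric amplifiers re-amplify whatever their wiring sends back, so weak reflections distort their gain and can make them oscillate. Kono, Ilves, and co-workers recently described this effect as Fabry--P\'erot interference and concluded that a smooth spectrum needs a free spectral range of about ten gain bandwidths. Here, we remove this restriction on the cable length and find the exact limit that replaces it. For one dominant reflector, the signal and idler echoes cancel at every detuning when the round-trip phase is $\pm\pi/2$. With the published device parameters, the predicted distortion at 20-dB net gain is then below 0.16~dB for any cable length. For an unknown environment with reflection amplitude below $\rho$, we prove that a lossless amplifier using $n$ frequency bands can be guaranteed stable only up to the gain $(\rho^n+\rho^{-n})^2/4$, and we determine its least possible worst-case ripple. A one-port circuit of $2n-1$ resonators attains both limits. At 26-dB return loss, the gain limit is 20, 46, and 72~dB for one, two, and three bands. The bounds extend to arbitrary sets of ports and idlers, and thus also constrain directional and traveling-wave amplifiers.
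\end{abstract}

\maketitle

\section{Introduction}

Microwave measurements near the quantum limit~\cite{caves} rely on Josephson parametric amplifiers (JPAs). Most JPAs work in reflection and reach a circulator through a cable, whose mismatch modifies the gain profile~\cite{mutus}. Kono, Ilves \textit{et al.}~\cite{kono} reproduced such profiles with an input--output model containing one weak mirror. From this model, evaluated at zero round-trip phase, they inferred that the free spectral range should be about ten times the gain bandwidth. A 500-MHz amplifier would then need a cable shorter than about 2.5~cm. They also saw less interference in spectra calculated at the phases $\pm\pi/2$, but did not quantify it or use it in their design rule.

Two other lines of work bear on this problem. The first treats the returning field as coherent feedback~\cite{gough}. In particular, N\'emet and Parkins~\cite{nemet} derived the characteristic equation of a degenerate amplifier with delayed feedback of any phase, and studied the effect of the delay mainly near the phases $0$ and $\pi$. The second makes the amplifier directional, using three modes~\cite{sliwa,lecocq}, four modes~\cite{liu}, or traveling waves~\cite{macklin,malnou,ranadive}. Reflections matter there as well. The stability condition given for the four-mode amplifiers is a reflection below $1/\sqrt{G}$ at their auxiliary ports~\cite{liu}, and ripple remains a concern in traveling-wave devices~\cite{zhao,li,klimovich}. Each of these analyses concerns a specific circuit. To our knowledge, the best tolerance allowed by quantum mechanics has not been determined.

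In this work, we first show that the model of Ref.~\cite{kono} has operating points where the gain-enhanced echo vanishes across the whole spectrum, whatever the cable length. We then allow arbitrary unknown reflections and derive sharp limits on the gain and ripple of every lossless linear amplifier with finitely many channels. Finally, we construct resonator amplifiers that reach these limits. The results are analytical, and all quoted predictions are evaluations of closed formulas.

Section~II introduces the model. Section~III treats a single reflector, and Sec.~IV an unknown environment. Section~V discusses the scope of the results. The proofs are given in the appendices.

\section{Amplifier modeling}

\subsection{Scattering description}

We consider a linear amplifier in the rotating-wave approximation. At detuning $\delta$, it couples $p$ signal channels, with amplitudes $\hat a(\omega_l+\delta)$, to $m$ idler channels, with amplitudes $\hat a^\dag(\omega_l-\delta)$. Channels may differ in port or in carrier frequency $\omega_l$. With $s=-i\delta$, the scattering matrix has the signal--idler block form
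\begin{equation}
S(s)=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.
\end{equation}
We take $S$ to be \emph{causal}, meaning bounded and continuous for $\mathrm{Re}\,s\ge0$ and analytic for $\mathrm{Re}\,s>0$. The number of internal modes is unrestricted. The amplifier is \emph{lossless} if these channels alone preserve the commutation relations, that is, if for real $\delta$
\begin{equation}
SJS^\dag=J,\qquad J=\diag(I_p,-I_m).
\label{eq:J}
\end{equation}
The gain from a signal input $j$ to an output $k$ in a matched line is $G=|S_{kj}|^2$. We assume $G\ge1$.

A \emph{band} is the pair of sidebands $\omega_l\pm\delta$ of one carrier in one port. An $n$-band amplifier thus has $p=m=n$. The JPA of Ref.~\cite{kono} has one band. For external coupling $\kappa$, internal loss $\kappa_0$, and resonant pump amplitude $\Op<\kappa+\kappa_0$, its two quadratures are reflected with the coefficients
\begin{equation}
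g_\pm(s)=1-\frac{\kappa}{s+(\kappa+\kappa_0\mp\Op)/2},
\label{eq:gpm}
\end{equation}
so that $A=D=(g_++g_-)/2$ and $d\equiv\det S=g_+g_-$.

\subsection{Environment and figures of merit}

The environment returns the output of channel $l$ to its input with a causal coefficient $r_l(s)$. The two channels $l,l'$ of one band obey $r_{l'}(s)=r_l(s^*)^*$. Otherwise, the coefficients are independent. With $R=\diag(r_l)$, the outgoing fields respond to an injected signal through
\begin{equation}
F=(I-SR)^{-1}S.
\label{eq:F}
\end{equation}
The matrix $F$ contains all multiple reflections. It omits only the single-pass transmission of the wiring and the prompt reflection that never reaches the amplifier. The system is \emph{stable} if $\det(I-SR)$ is bounded away from zero for $\mathrm{Re}\,s\ge0$.

Return-loss specifications provide numbers $0<\rho_l<1$, equal within a band. An environment is \emph{admissible} if $\sup_s|r_l|<\rho_l$ for all $l$. An amplifier is \emph{tolerant} if it is stable in every admissible environment. Its worst-case ripple is
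\begin{equation}
W(\delta)=\frac{\sup|F_{kj}|^2}{\inf|F_{kj}|^2},
\label{eq:W}
\end{equation}
where the extrema run over all complex numbers $|r_l|<\rho_l$. For $\delta\neq0$, a single admissible environment can pass between any two such sets of numbers within an arbitrarily narrow frequency interval (Appendix~\ref{app:limits}). Hence $W$ is a peak-to-dip ratio.

\section{Cancellation of Fabry--P\'erot interference}

\subsection{Reflection spectra}

For one band, let $x$ and $y$ be the signal and idler entries of $R$. Equation~\eqref{eq:F} gives
\begin{equation}
F_{11}=\frac{A-dy}{1-Ax-Dy+dxy}.
\label{eq:F11}
\end{equation}
In Ref.~\cite{kono}, the environment is a mirror of transmittance $\eta$ behind a cable of transmittance $\eta_0$. With round-trip time $T$ and round-trip phase $\varphi_0$ at the carrier,
\begin{equation}
x=\rho\,e^{i\varphi_0-sT},\qquad y=\rho\,e^{-i\varphi_0-sT},\qquad \rho=\eta_0\sqrt{1-\eta}.
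\label{eq:xy}
\end{equation}
The reflection observed outside the mirror is
\begin{equation}
S_\mathrm{net}=-x^*/\eta_0+\eta\eta_0F_{11}.
\label{eq:net}
\end{equation}
Appendix~\ref{app:mirror} verifies that this is the gain spectrum derived in Ref.~\cite{kono}.

We call an amplifier \emph{symmetric} if $A=D$. This holds whenever two orthogonal quadratures scatter independently. Examples are Eq.~\eqref{eq:gpm} and broadband ladder networks~\cite{naaman} with every resonator tuned to half the pump frequency. The first-order echo in Eq.~\eqref{eq:F11} is then
\begin{equation}
Ax+Dy=2\rho A\,e^{-sT}\cos\varphi_0.
\label{eq:echo}
\end{equation}
The idler has the opposite detuning and is also conjugated, so it acquires the same delay factor as the signal. One choice of $\varphi_0$ therefore cancels the echo at all detunings. Physically, the amplified quadrature returns along the quadrature that is deamplified.

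\medskip\noindent\textbf{Result 1.} \textit{For a symmetric amplifier at $\varphi_0=\pm\pi/2$,}
\begin{equation}
S_\mathrm{net}=\frac{\eta\eta_0A+\eta_0dx-x^*/\eta_0}{1-dx^2},
\label{eq:cancel}
\end{equation}
\textit{and the system is stable for every delay if $\rho^2\sup_\delta|d|<1$. If the amplifier and cable are lossless, it is always stable, and for every gain, delay, and detuning,}
\begin{equation}
\left(\frac{1-\rho^2}{1+\rho^2}\right)^{2}\le\frac{|S_\mathrm{net}|^2}{|A|^2}\le1.
\label{eq:flat}
\end{equation}
\textit{At a general phase, a lossless symmetric amplifier of peak gain $G$ is stable for every delay if}
\begin{equation}
2\sqrt{G}\,|\cos\varphi_0|<\rho+\rho^{-1},
\label{eq:phase}
\end{equation}
\textit{and is unstable for some delays if the inequality is reversed.}
\medskip

For $\rho=0.05$, a return loss of 26~dB, Eq.~\eqref{eq:flat} limits the distortion to 0.044~dB. Neither the bandwidth nor the free spectral range enters. By Eq.~\eqref{eq:phase}, no other phase gives stability for all gains and delays.

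\subsection{Estimates for the measured device}

Equation~\eqref{eq:cancel} includes losses and implies
\begin{equation}
\frac{1-\nu}{1+\rho^2|d|}\le\frac{|S_\mathrm{net}|}{\eta\eta_0|A|}\le\frac{1+\nu}{1-\rho^2|d|},
\qquad \nu=\frac{\rho\,(|d|+\eta_0^{-2})}{\eta|A|}.
\label{eq:lossy}
\end{equation}
We use the values reported in Ref.~\cite{kono}: $\kappa/2\pi=280$~MHz, $\kappa_0/2\pi=22$~MHz, $\eta=0.996$, and $\eta_0=0.803$. They give $\rho=0.0508$. The choice $\Op/2\pi=280.5$~MHz yields $|A(0)|=12.50$ and a net gain $(\eta\eta_0|A(0)|)^2$ of 20.0~dB.

At this pump amplitude, $|d|\le1$ for all $\delta$ (Appendix~\ref{app:mirror}). Thus $\nu<0.0148$ throughout the 3-dB band, where the spectrum stays within $\pm0.16$~dB of the smooth profile $(\eta\eta_0|A|)^2$ for any cable length. At $\varphi_0=0$, by comparison, the echo in Eq.~\eqref{eq:echo} reaches a modulus of 1.27.

The phase is set by tuning the JPA and pump frequencies together, so no new hardware is needed. With the reported free spectral range of 140~MHz, a cancellation point occurs every 70~MHz. A carrier error of 0.22~MHz shifts $\varphi_0$ by 0.01 and restores an echo of modulus 0.013, or about 0.11~dB.

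\section{Optimal amplification in an unknown environment}

\subsection{Limits on gain and ripple}

Tuning one phase generally cannot cancel several reflectors, or a reflector with strong dispersion. We therefore ask what can be guaranteed from the bounds $\rho_l$ alone. Define
\begin{equation}
\qs=\prod_{\mathrm{signal}}\rho_l,\qquad
\qi=\prod_{\mathrm{idler}}\rho_l,\qquad
\mu=\frac{\qs+\qi}{1+\qs\qi}.
\end{equation}

\medskip\noindent\textbf{Result 2.} \textit{At every detuning, a lossless tolerant amplifier obeys}
\begin{equation}
G\le\mu^{-2}
\label{eq:Gmax}
\end{equation}
\textit{and}
\begin{equation}
W\ge\left[\frac{1+\mu\sqrt G}{1-\mu\sqrt G}\;\frac{\sqrt G-\qi}{\sqrt G+\qi}\right]^2 .
\label{eq:Wmin}
\end{equation}
\textit{Both bounds are attained for all $p,m\ge1$ and all $\rho_l$.}
\medskip

The reason is that Eq.~\eqref{eq:J} forces $|\det A|\ge\sqrt G$. Interference can remove every short feedback loop, but it cannot remove the term of $\det(I-SR)$ that involves each signal channel once. In Appendix~\ref{app:limits}, we isolate this term with the contraction method that Asano and Ruelle developed for Lee--Yang zeros~\cite{asano,ruelle}.

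For $n$ bands with a common bound $\rho$, Eq.~\eqref{eq:Gmax} becomes
\begin{equation}
G\le G_n\equiv\tfrac14\left(\rho^{n}+\rho^{-n}\right)^2 .
\label{eq:Gn}
\end{equation}
This limit does not depend on contrived environments. Above $G_n$, one frequency-independent mirror with round-trip amplitude $\rho$, a suitable phase, and a suitable distance already causes oscillation.

A weaker form survives internal loss. For a signal output, any tolerant amplifier satisfies
\begin{equation}
\sqrt G\,\sigma_{\min}^{\,p-1}\,\qs\le1,
\label{eq:withloss}
\end{equation}
where $\sigma_{\min}$ is the smallest singular value of $A$. To evade the scaling, a device must strongly absorb some combination of its signal inputs, as a terminated isolator does.

\subsection{Hamiltonian of an optimal amplifier}

We now reach these limits with $n\ge2$ bands of a single waveguide. Each band $j<n$ has two resonant modes $\hat u_j$ and $\hat b_j$, and band $n$ has one mode $\hat u_n$. In the rotating frame,
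\begin{equation}
\frac{\hat H}{\hbar}=\frac{\Op}{4}\hat u_1^{\dag2}
+\sum_{j=1}^{n-1}\left(\frac{i}{2}\sqrt{\kappa_j\gamma}\,\hat u_j^\dag\hat b_j+\frac{\gamma}{2}\,\hat b_j^\dag\hat u_{j+1}\right)+\mathrm{H.c.},
\label{eq:H}
\end{equation}
where $\kappa_1=\kappa$ and $\kappa_j=\gamma$ for $j\ge2$. The input--output relations are
\begin{equation}
\hat a_{\mathrm{out},j}=\hat a_{\mathrm{in},j}-i\left(\sqrt{\kappa_j}\,\hat u_j+\sqrt\gamma\,\hat b_j\right),
\label{eq:io}
\end{equation}
with $\hat b_n$ omitted. Only the combination in parentheses couples to the line, so each band needs one coupled resonator and at most one internal resonator. The pump frequencies are $2\omega_1$ and $|\omega_{j+1}-\omega_j|$.

The imaginary coupling is the standard cascade interaction~\cite{gardiner,carmichael,metelmann}. It makes the circuit act as a JPA followed by $n-1$ frequency converters. A signal enters in band 1 and leaves in band $n$, with the gain spectrum
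\begin{equation}
G(\delta)=\frac{|A(-i\delta)|^2}{(1+4\delta^4/\gamma^4)^{n-1}}.
\label{eq:Gdesign}
\end{equation}
Here $A$ belongs to the JPA of Eq.~\eqref{eq:gpm} with $\kappa_0=0$. On resonance, the conversion is perfect, so the added noise in a matched line equals the quantum limit $(1-1/G)/2$. An echo in band $j$ leaves in band $j-1$, and must be reflected $n$ times before it is amplified again.

For $n=2$, this resonant scattering pattern is that of the amplifier of Lecocq \textit{et al.}~\cite{lecocq} in its lossless limit. Tolerance, however, also depends on the response away from resonance, where the converters leak. Appendix~\ref{app:design} controls this leakage at all frequencies.

\medskip\noindent\textbf{Result 3.} \textit{If}
\begin{equation}
\gamma\ge\frac{\sqrt2\,\rho}{1-\rho}\,\kappa,
\label{eq:gamma}
\end{equation}
\textit{the amplifier of Eqs.~\eqref{eq:H} and \eqref{eq:io} is tolerant for every peak gain $G\le G_n$. At the band center, its ripple equals the lower bound in Eq.~\eqref{eq:Wmin}. At other detunings,}
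\begin{equation}
W(\delta)\le\left(\frac{1+2q_\delta\sqrt G}{1-2q_\delta\sqrt G}\right)^{2}\left(\frac{1+\varepsilon\rho}{1-\varepsilon\rho}\right)^{2(n-1)}
\label{eq:band}
\end{equation}
\textit{whenever $2q_\delta\sqrt G<1$, where}
\begin{equation}
\varepsilon=\frac{\delta^2}{\sqrt{\delta^4+\gamma^4/4}},\qquad
q_\delta=\rho^n+\varepsilon\sum_{j=1}^{n-1}\rho^j.
\end{equation}

As an example, take $\rho=0.05$, $G=100$, and $\gamma=\kappa$. The interval $|\delta|\le(\kappa-\Op)/2=0.0477\kappa$ is essentially the 3-dB band, and $\varepsilon<0.0046$ within it. By Eq.~\eqref{eq:Gdesign}, the converters leave the bandwidth practically unchanged. Across this interval, the ripple is below 0.96~dB for $n=2$ and below 0.14~dB for $n=3$, in every admissible environment. Any lossless one-band amplifier with the same gain has $W>57$~dB or is not tolerant.

\section{Discussion}

The short cable called for in Ref.~\cite{kono} can be avoided in two ways. With one dominant reflector, a choice of operating frequency removes the gain-enhanced echo. This prediction can be tested on the existing device. With unknown reflections, each added band raises the guaranteed stable gain by almost exactly the return loss in decibels, and no lossless circuit does better. Appendix~\ref{app:table} compares the resulting limits for several architectures.

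Our analysis is linear and does not address Kerr saturation, pump noise, or fabrication errors. Result~1 assumes a symmetric amplifier and a reflector that is constant across the band. The additional frequency dependence of the fitted decay rates reported in Ref.~\cite{kono} lies outside this model and may leave residual structure. Result~3 requires bands that are separated by much more than their linewidths, with the return-loss specification met in each. Within these conditions, smooth high-gain spectra are compatible with long cables and present circulators.

\appendix

\section{Comparison of amplifier architectures}\label{app:table}

Table~\ref{tab} evaluates Result~2 for several channel counts. It gives limits for lossless devices whose channels, including auxiliary ones, all face the same mismatch. The entries are guarantees over all environments. A favorable cable can permit more gain, so they do not conflict with the 44~dB observed in Ref.~\cite{kono}.

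\begin{table}[h]
\caption{Largest tolerant gain, and least worst-case ripple at 20-dB gain, for $\rho_l=0.05$.}
\label{tab}
\begin{tabular}{lccc}
\hline\hline
Architecture & $(p,m)$ & Gain (dB) & Ripple (dB)\\
\hline
Reflection JPA with any matching network~\cite{kono,mutus,naaman} & (1,1) & 20.0 & 58.0\\
Three-mode directional amplifier~\cite{sliwa} & (2,1) & 25.6 & 10.0\\
Four-mode T-amplifier~\cite{liu} & (3,1) & 26.0 & 9.5\\
Four-mode C-amplifier~\cite{liu}; single-idler traveling wave~\cite{macklin} & (2,2) & 46.0 & 0.9\\
Two-band amplifier~\cite{lecocq}; Eq.~\eqref{eq:H} with $n=2$ & (2,2) & 46.0 & 0.9\\
Equation~\eqref{eq:H} with $n=3$ & (3,3) & 72.0 & 0.04\\
\hline\hline
\end{tabular}
\end{table}

\section{Single-mirror theory}\label{app:mirror}

\subsection{Relation to the input--output model}

Let $v=s+(\kappa+\kappa_0)/2$, $v_x=v+\kappa x/(1-x)$, and $v_y=v+\kappa y/(1-y)$. The gain spectrum of Ref.~\cite{kono} is Eq.~\eqref{eq:net} with $F_{11}$ replaced by
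\begin{equation}
\frac1{1-x}-\frac{\kappa v_y}{(1-x)^2(v_xv_y-\Op^2/4)}.
\label{eq:their}
\end{equation}
With $E=v^2-\Op^2/4$, Eq.~\eqref{eq:gpm} gives $EA=E-\kappa v$ and $Ed=(v-\kappa)^2-\Op^2/4$. Expansion then shows that
\begin{align}
N\equiv(1-x)(1-y)(v_xv_y-\Op^2/4)&=E\,[1-A(x+y)+dxy],\\
N-\kappa(1-y)v_y&=E\,(1-x)(A-dy).
\end{align}
Hence Eq.~\eqref{eq:their} equals Eq.~\eqref{eq:F11}.

To bound $d$, note that for real $\alpha$,
\begin{equation}
|(s+\alpha)^2-\Op^2/4|^2=\delta^4+2(\alpha^2+\Op^2/4)\delta^2+(\alpha^2-\Op^2/4)^2.
\end{equation}
The numerator of $d$ has $\alpha=(\kappa_0-\kappa)/2$, and the denominator has $\alpha=(\kappa_0+\kappa)/2$. Comparing coefficients gives $|d|\le1$ for all $\delta$ whenever $\Op^2\le\kappa^2+\kappa_0^2$. For the device in Sec.~III, this allows $\Op/2\pi$ up to 280.86~MHz.

\subsection{Stability for arbitrary delay}\label{app:delay}

We use Vesentini's theorem that the spectral radius, $\spr$, of an analytic matrix function is subharmonic~\cite{vesentini}. Let $M(s)$ be causal. Two standard consequences follow.

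(i) If $\spr M\le\vartheta<1$ on the imaginary axis, the maximum principle for bounded subharmonic functions extends this bound to the half-plane. Then $\det(I-e^{-sT}M)$ is bounded away from zero for every $T\ge0$.

(ii) Suppose $\spr M(-i\delta_0)>1$. Take $T\to\infty$ along a sequence with $e^{i\delta_0T}\to1$, and let $K_T\to I$ be constant matrices. With $s=-i\delta_0+u/T$, the function $\det[I-e^{-sT}K_TM(s)]$ converges locally uniformly on $\mathrm{Re}\,u>0$ to $\det[I-e^{-u}M(-i\delta_0)]$. The limit is not identically zero and has a zero there. By Hurwitz's theorem, the system is unstable for all large $T$ in the sequence.

\subsection{Proof of Result 1}

At $\varphi_0=\pm\pi/2$, we have $y=-x$. Thus $\det(I-SR)=1-dx^2$, and the stability condition follows from the maximum principle for $d$. Inserting $F_{11}=(A+dx)/(1-dx^2)$ and $|x|^2=\eta_0^2(1-\eta)$ into Eq.~\eqref{eq:net} gives Eq.~\eqref{eq:cancel}. The triangle inequality gives Eq.~\eqref{eq:lossy}.

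For a lossless amplifier, $S^{-1}=JS^\dag J$ implies $D=dA^*$. If $A=D=ge^{i\theta}$, where $g\ge1$, then $d=e^{2i\theta}$. Set $\eta_0=1$ and $xe^{i\theta}=\rho e^{i\psi}$. Equation~\eqref{eq:cancel} becomes
\begin{equation}
|S_\mathrm{net}|^2=\frac{(1-\rho^2)^2g^2+4\rho^2\sin^2\psi}{(1-\rho^2)^2+4\rho^2\sin^2\psi},
\end{equation}
which proves Eq.~\eqref{eq:flat}.

At a general phase, $M=\rho\diag(e^{i\varphi_0},e^{-i\varphi_0})S$ has trace $2\rho ge^{i\theta}\cos\varphi_0$ and determinant $\rho^2e^{2i\theta}$. Its eigenvalues are $\rho e^{i\theta}\lambda^{\pm1}$, with $\lambda+\lambda^{-1}=2g\cos\varphi_0$. The number $\lambda$ is real or of unit modulus. Hence $\spr M$ is below or above one according as $2g|\cos\varphi_0|$ is below or above $\rho+\rho^{-1}$. Statements (i) and (ii) complete the proof.

\section{Derivation of the general limits}\label{app:limits}

\subsection{Realizable reflections}

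Any finite set of values of modulus below $\rho_l$, prescribed at distinct real detunings $\delta_h$, is taken by an admissible coefficient. To see this, use
\begin{equation}
r_l(s)=\sum_h\frac{c_h\,\epsilon}{s+i\delta_h+\epsilon}.
\end{equation}
The interpolation matrix is $I+O(\epsilon)$, so the $c_h$ tend to the prescribed values as $\epsilon\to0$. At every point of the half-plane, all terms but one are uniformly $O(\epsilon)$. Thus $\sup|r_l|<\rho_l$ for small $\epsilon$.

For $\delta\ne0$, the two channels of a band sample $r_l$ at the distinct detunings $\pm\delta$. All entries of $R(-i\delta)$ can therefore be chosen independently, and likewise at a second nearby detuning. In particular, tolerance implies $\det(I-SR)\neq0$ for all numbers $|r_l|<\rho_l$. Hurwitz's theorem extends this to $\delta=0$, since the determinant equals one at $R=0$.

\subsection{Contraction lemma}

We need the following elementary form of the contraction of Refs.~\cite{asano,ruelle}.

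\medskip\noindent\textit{Let $\Pi(z,w)=\sum_{h=0}^{p}\sum_{l=0}^{m}\Pi_{hl}z^hw^l$ have no zero in the bidisk $|z|,|w|<1$. Then neither does}
\begin{equation}
\Pi^\mathrm{c}(z,w)=\Pi_{00}+\Pi_{p0}z+\Pi_{0m}w+\Pi_{pm}zw.
\end{equation}

Indeed, suppose $c_0+\dots+c_pz^p$ has no zero in $|z|<1$. Then $c_0\neq0$. Also $|c_p|\le|c_0|$, because either $c_p=0$ or $|c_0/c_p|$ is the product of the moduli of the roots. Hence $c_0+c_pz$ has no zero in $|z|<1$. Apply this first in $z$ at each fixed $w$, and then in $w$ at each fixed $z$.

\subsection{Maximum gain}

Fix $\delta$, and write $g=\sqrt G$ and $\Lambda=|\det A|$. Equation~\eqref{eq:J} is equivalent to $S^\dag JS=J$, which gives $A^\dag A=I+C^\dag C$ and $D^\dag D=I+B^\dag B$. Every singular value $\sigma_l$ of $A$ is therefore at least one, and $\|C\|\le\|A\|$. Consequently,
\begin{equation}
1\le\sigma_l\le\Lambda,\qquad g\le\Lambda.
\label{eq:sv}
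\end{equation}
The signal block of $S^{-1}=JS^\dag J$ gives
\begin{equation}
A-BD^{-1}C=(A^\dag)^{-1},\qquad \det D=\det S\,(\det A)^*,
\label{eq:schur}
\end{equation}
and $|\det S|=1$.

Set $r_l=\rho_lz$ on signal channels and $r_l=\rho_lw$ on idler channels, and let $P(z,w)=\det(I-SR)$. Its expansion in principal minors has $P_{00}=1$ and
\begin{equation}
P_{p0}=(-1)^p\qs\det A,\qquad P_{0m}=(-1)^m\qi\det D,\qquad P_{pm}=(-1)^{p+m}\qs\qi\det S.
\end{equation}
Define $X=-P_{p0}z/\Lambda$ and $Y=-P_{0m}w/\Lambda$. By Eq.~\eqref{eq:schur}, these range over $|X|<\qs$ and $|Y|<\qi$, and $XY=P_{pm}zw$. The lemma shows that
\begin{equation}
P^\mathrm{c}=1-\Lambda(X+Y)+XY
\end{equation}
has no zero in this range. It thus stays positive on the segment $(X,Y)=t(\qs,\qi)$, $0\le t<1$. Letting $t\to1$ gives $\Lambda\mu\le1$, which proves Eq.~\eqref{eq:Gmax}.

Without losslessness, the same lemma at $w=0$ gives $\qs|\det A|\le1$. For a signal output, $|\det A|\ge g\,\sigma_{\min}^{p-1}$, and Eq.~\eqref{eq:withloss} follows.

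\subsection{Minimum ripple}

Write $F_{kj}=Q/P$. The Schur complement formula gives
\begin{equation}
Q=\det\begin{pmatrix}S_{kj}&-S_{k\bullet}R\\ S_{\bullet j}&I-SR\end{pmatrix}
=\sum_{L}(-1)^{|L|}\det S_{(k,L),(j,L)}\prod_{l\in L}r_l .
\end{equation}
Here $S_{k\bullet}$ is row $k$, $S_{\bullet j}$ is column $j$, and $L$ runs over sets of channels. The minor has rows $(k,L)$ and columns $(j,L)$. It vanishes if $L$ contains $j$ or $k$, so $Q_{p0}=Q_{pm}=0$.

If $k$ is an idler channel, $Q_{0m}=0$ as well. If $k$ is a signal channel, Eq.~\eqref{eq:schur} gives $Q_{0m}=P_{0m}\beta$, with $\beta=[(A^\dag)^{-1}]_{kj}$. In both cases,
\begin{equation}
\frac{Q^\mathrm{c}}{P^\mathrm{c}}=S_{kj}\,\frac{1-\zeta Y}{1-\Lambda(X+Y)+XY},
\label{eq:fc}
\end{equation}
where $\zeta=0$ or $\zeta=\Lambda\beta/S_{kj}$, respectively.

Suppose $F_{kj}$ omits a value $f$ on the bidisk. Then $Q-fP$ has no zero there, and by the lemma neither has $Q^\mathrm{c}-fP^\mathrm{c}$. \emph{Every value of Eq.~\eqref{eq:fc} is therefore a value of $F_{kj}$.}

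It remains to bound $\zeta$. For a signal output, take a singular value decomposition $A=U\Sigma V^\dag$ and put $c_l=U_{kl}V_{jl}^*$. Then $S_{kj}=\sum c_l\sigma_l$, $\beta=\sum c_l/\sigma_l$, and $\sum|c_l|\le1$. Equation~\eqref{eq:sv} gives $(\sigma_l-1)(\Lambda-\sigma_l)\ge0$, or $\Lambda/\sigma_l\le\Lambda+1-\sigma_l$. Hence
\begin{equation}
\Lambda|\beta|\le\sum_l|c_l|(\Lambda+1-\sigma_l)\le\Lambda+1-g .
\end{equation}
For either type of output, $|\zeta|\le Z(\Lambda)\equiv(\Lambda+1-g)/g\le\Lambda$.

Now let $(X,Y)\to\pm(\qs,\qi)$ in Eq.~\eqref{eq:fc}. Since $\qi<\mu$, we have $Z\qi<1$. If $\Lambda\mu=1$, then $W$ is infinite. Otherwise,
\begin{equation}
\tfrac14\ln W\ge\artanh(\Lambda\mu)-\artanh[Z(\Lambda)\qi].
\end{equation}
The derivative of the right side with respect to $\Lambda$ is
\begin{equation}
\frac{\mu}{1-\Lambda^2\mu^2}-\frac{\qi/g}{1-Z^2\qi^2}>0 .
\end{equation}
Its minimum over $\Lambda\ge g$ is thus $\artanh(g\mu)-\artanh(\qi/g)$. This is Eq.~\eqref{eq:Wmin}.

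\subsection{Equality}\label{app:equality}

Take a frequency-independent two-mode squeezer of amplitude gain $g\le1/\mu$, acting on one signal and one idler channel. Follow it with a cyclic permutation of the signal channels and another of the idler channels. The squeezer sees the products $x=\prod_\mathrm{signal}r_l$ and $y=\prod_\mathrm{idler}r_l$. By Eq.~\eqref{eq:F11}, its amplified output obeys
\begin{equation}
\frac1{F_{kj}}=\frac{\det(I-SR)}{g-y}=\frac{1-gy}{g-y}-x .
\end{equation}
On $|y|\le\qi$, the modulus of the last fraction ranges from $(1-g\qi)/(g-\qi)$ to $(1+g\qi)/(g+\qi)$. The lower value is at least $\qs$ precisely when $g\mu\le1$, so the amplifier is tolerant. Subtracting $\qs$ from the lower value and adding it to the upper value gives the extrema of $1/|F_{kj}|$. Their ratio yields equality in Eq.~\eqref{eq:Wmin}, completing the proof of Result~2.

\subsection{Instability caused by one mirror}

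Suppose an $n$-band amplifier has $G>G_n$ at $\delta_0$. Then $P^\mathrm{c}$ vanishes somewhere in the bidisk, and by the lemma so does $P$. Thus $\rho\diag(z_0I,w_0I)S$ has eigenvalue one for some $|z_0|,|w_0|<1$.

We now move to pure phases, as is usual for structured uncertainty~\cite{doyle}. Divide the matrix by whichever of $z_0,w_0$ has the larger modulus, and apply the maximum principle for $\spr$ in the other variable. Up to a common phase, this gives a $\varphi$ such that $M=\rho\diag(e^{i\varphi}I,e^{-i\varphi}I)S$ has $\spr M(-i\delta_0)>1$.

The mirror $r(\omega)=\rho e^{i(\varphi+\omega T)}$ gives $RS=e^{-sT}K_TM$, where $K_T$ is diagonal with entries $e^{\pm i\omega_jT}$. Dirichlet's simultaneous approximation theorem provides a sequence $T\to\infty$ along which $e^{i\delta_0T}$ and all $e^{i\omega_jT}$ tend to one. Statement (ii) of Appendix~\ref{app:delay} then gives instability.

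\section{Input--output theory of the optimal amplifier}\label{app:design}

\subsection{Cascade structure}

The Heisenberg--Langevin equations for Eqs.~\eqref{eq:H} and \eqref{eq:io} are
\begin{align}
\dot{\hat u}_1&=-\tfrac{\kappa}{2}\hat u_1-\tfrac{i}{2}\Op\hat u_1^\dag-i\sqrt\kappa\,\hat a_{\mathrm{in},1},\\
\dot{\hat b}_j&=-\tfrac{\gamma}{2}\hat b_j-\tfrac{i}{2}\gamma\hat u_{j+1}-i\sqrt\gamma\left(\hat a_{\mathrm{in},j}-i\sqrt{\kappa_j}\,\hat u_j\right),\\
\dot{\hat u}_{j+1}&=-\tfrac{\gamma}{2}\hat u_{j+1}-\tfrac{i}{2}\gamma\hat b_j-i\sqrt\gamma\,\hat a_{\mathrm{in},j+1}.
\end{align}
The coherent and waveguide-mediated couplings from $\hat b_j$ to $\hat u_j$ have canceled. The first line is a lossless JPA. Each pair $(\hat b_j,\hat u_{j+1})$ is a converter driven by the output of the preceding stage. Its reflection and conversion amplitudes are
\begin{equation}
U_\mathrm{r}=\frac{s^2}{s^2+\gamma s+\gamma^2/2},\qquad
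U_\mathrm{t}=\frac{i\gamma^2/2}{s^2+\gamma s+\gamma^2/2}.
\end{equation}
For real $\delta$, the converter is unitary and $|U_\mathrm{r}|=\varepsilon\le2\delta^2/\gamma^2$. The relation $S_{n1}=AU_\mathrm{t}^{n-1}$ gives Eq.~\eqref{eq:Gdesign}.

\subsection{Effective reflection}

Eliminate the converters, starting from the last. The reflection $\ell_1$ seen by the JPA follows from
\begin{equation}
\ell_n=r_n,\qquad
\ell_j=r_j\left(U_\mathrm{r}+\frac{U_\mathrm{t}^2\ell_{j+1}}{1-U_\mathrm{r}\ell_{j+1}}\right).
\label{eq:rec}
\end{equation}
The full response is
\begin{equation}
F_{n1}=F_\mathrm{JPA}(x,y)\prod_{j=1}^{n-1}\frac{U_\mathrm{t}}{1-U_\mathrm{r}\ell_{j+1}},
\label{eq:Fn1}
\end{equation}
where $F_\mathrm{JPA}$ is Eq.~\eqref{eq:F11} with $x=\ell_1(s)$ and $y=\ell_1(s^*)^*$.

For real $\delta$, unitarity makes the bracket in Eq.~\eqref{eq:rec} an automorphism of the unit disk in $\ell_{j+1}$, with modulus $\varepsilon$ at the origin. Its modulus is thus at most
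\begin{equation}
\frac{\varepsilon+|\ell_{j+1}|}{1+\varepsilon|\ell_{j+1}|}\le\min\{1,\ \varepsilon+|\ell_{j+1}|\}.
\end{equation}
By induction and the maximum principle, every $\ell_j$ is causal and bounded by $\rho$. Every denominator in Eq.~\eqref{eq:rec} then has modulus at least $1-\rho$ in the half-plane.

An admissible environment has $|r_1|\le\vartheta\rho$ for some $\vartheta<1$. With $q=\rho^n$, iteration gives
\begin{equation}
|x|,|y|\le\vartheta\min\{\rho,q_\delta\},\qquad
q_\delta\le q+\frac{2\rho\,\delta^2}{(1-\rho)\gamma^2}.
\label{eq:load}
\end{equation}

\subsection{Stability at all frequencies}

The lossless JPA matrix is diagonal in the quadrature basis, and its norm $|g_+|$ increases with $\Op$. It suffices to bound this norm at $G=G_n$, where $(\kappa-\Op)/(\kappa+\Op)=q$. Put $\Gamma=\kappa q/(1+q)$ and $\xi=\delta^2$. Then
\begin{equation}
\Psi(\xi)\equiv\frac1{|g_+|}=\sqrt{\frac{\xi+\Gamma^2}{\xi+\Gamma^2/q^2}}
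\end{equation}
is increasing and concave. It equals $q$ at $\xi=0$ and reaches $\rho$ at
\begin{equation}
\xi_0=\frac{\kappa^2(\rho^2-q^2)}{(1+q)^2(1-\rho^2)}.
\end{equation}
On $[0,\xi_0]$, it lies above its chord, whose slope obeys
\begin{equation}
\frac{\rho-q}{\xi_0}=\frac{(1+q)^2(1-\rho^2)}{\kappa^2(\rho+q)}\ge\frac{1-\rho}{\kappa^2\rho}\ge\frac{2\rho}{(1-\rho)\gamma^2}.
\end{equation}
The first inequality uses $q\le\rho^2$, and the second is Eq.~\eqref{eq:gamma}. Hence $\Psi\ge\min\{\rho,q_\delta\}$ for every $\delta$.

With Eq.~\eqref{eq:load}, this gives $\|S_\mathrm{JPA}\diag(x,y)\|\le\vartheta<1$ on the imaginary axis, and therefore throughout the half-plane. Every inversion in the elimination is thus uniformly bounded. So is $(I-SR)^{-1}$, which proves tolerance.

\subsection{Ripple}

At $\delta=0$, we have $U_\mathrm{r}=0$ and $U_\mathrm{t}=i$. Up to phases, the amplifier is then the cyclic one of Appendix~\ref{app:equality}, and attains Eq.~\eqref{eq:Wmin}.

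At other detunings, the phase of $A$ can be absorbed into $x$ and $y$. The calculation of Appendix~\ref{app:equality} then applies to $F_\mathrm{JPA}$, with $g=|A|\le\sqrt G$ and $\qs=\qi=q_\delta$. Using $\mu\le2q_\delta$ bounds its ripple by the first factor of Eq.~\eqref{eq:band}. Each denominator in the product of Eq.~\eqref{eq:Fn1} has modulus between $1-\varepsilon\rho$ and $1+\varepsilon\rho$, which gives the second factor. This proves Result~3.

\end{document}
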